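\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,titlesec,hyperref}
\titleformat{\section}{\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ab}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\II}{\mathcal I}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\IC}{\mathrm{IC}}
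\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mm}{\mathsf m}

\title{\bf Toric Limits of Discriminants\\ and the Gelfand--Tsetlin Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borovik and Briand showed that the components of the limit of a conormal variety under a Gr\"obner degeneration come from Whitney strata, and deduced a formula for limits of higher associated hypersurfaces. We extend that formula to all flat families and to higher associated varieties of any codimension. For toric degenerations with generic weight we replace the Whitney strata by torus orbits, and we give a sufficient condition for a stratum to occur. For the Gelfand--Tsetlin degeneration of every Grassmannian, with any weight, we determine the minimal Whitney stratification, all multiplicities, and the exact list of strata that occur. This solves a problem of Borovik and Briand.
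\end{abstract}

\section{Introduction}

The discriminant of a projective variety $X$ is the equation of the set of hyperplanes tangent to $X$. It is usually far too large to expand. Its initial forms are more accessible, because they split into discriminants of subvarieties of a degeneration of $X$. The difficulty is to say which subvarieties occur, and how often.

\begin{example}\label{ex:intro}
The discriminant $\Delta$ of the Grassmannian $\Gr(3,7)$ has degree $7$ in $35$ variables. Let $\omega$ be any weight that degenerates $\Gr(3,7)$ to its Gelfand--Tsetlin toric variety $X_0$. We will see that, up to a scalar,
\begin{equation}\label{eq:37}
\mathrm{in}_{-\omega}(\Delta)=z_{123}^2\,z_{567}^2\,
\det\begin{pmatrix}z_{145}&z_{146}&z_{147}\\ z_{245}&z_{246}&z_{247}\\ z_{345}&z_{346}&z_{347}\end{pmatrix}.
\end{equation}
No factor is the discriminant of $X_0$. The factors are dual to two points and to a copy of $\PP^2\times\PP^2$, all inside the singular locus of $X_0$.\hfill$\diamond$
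\end{example}

The general theory goes back to Kleiman \cite{Kle} and Sabbah \cite{Sab}. In a flat family, the conormal variety specializes to a sum $\sum m_Y[\NN_Y]$ of conormal varieties, and the $m_Y$ are determined by Euler characteristics of Milnor fibers. Borovik and Briand \cite{BB} developed this for Gr\"obner degenerations. They proved that each $Y$ is the closure of a stratum in the minimal Whitney stratification of the family \cite[Theorem~3.11]{BB}. They also expressed the limit of each higher associated variety through the $m_Y$, provided that it is a hypersurface \cite[Theorem~5.2]{BB}.

These theorems give candidates only, since a stratum may fail to occur. They also require the stratification and the Milnor fibers as input. For the Gelfand--Tsetlin degeneration of Grassmannians, this input is computed in \cite{BB} for $\Gr(2,4)$, and the general case is posed as \cite[Problem~4.13]{BB}.

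We improve these results in three steps.

First, Theorem~\ref{thm:all} removes both the hypersurface hypothesis and the Gr\"obner hypothesis from \cite[Theorem~5.2]{BB}.

Second, Theorem~\ref{thm:toric} shows that toric and monomial degenerations with generic weight need no Whitney stratification. Only orbit closures occur, and Sabbah's system has a closed solution. Proposition~\ref{prop:lower} is a partial converse to \cite[Theorem~3.11]{BB}. Both are short deductions from known facts on toric varieties \cite{GKZ,MT} and perverse sheaves.

Third, our main result, Theorem~\ref{thm:GT}, turns the list of candidates into an exact answer for the Gelfand--Tsetlin family of every Grassmannian and every weight. The strata are indexed by the interior lattice points that a family of lattice paths avoids, together with two corner conditions. The multiplicities are products of signed sums of volumes of flow polytopes. They vanish for three explicit families of shapes and for no others. This solves \cite[Problem~4.13]{BB}.

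Several ingredients have precedents. The singular locus of the toric fiber was described in \cite{BCKS,BL}, and the cone of weights in \cite{Mak}. Our local splitting is a version in families of the product decomposition of Richardson varieties in \cite{KWY}. Proposition~\ref{prop:milnor} is an algebraic counterpart of the description of Gelfand--Cetlin fibers as iterated sphere bundles \cite{CKO}. Nonvanishing rests on the classification of thin Gorenstein polytopes \cite{BKN}. We do not obtain an exact vanishing criterion for other toric degenerations, nor a cancellation-free formula for the multiplicities.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:general} treats arbitrary and toric families. Section~\ref{sec:GT} states the main theorem and gives examples. Section~\ref{sec:local} finds the stratification and the multiplicities, and Section~\ref{sec:vanish} decides when they vanish.

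\subsection*{Conventions and Notations}
The ground field is $\CC$. A \emph{flat family} is an integral closed subscheme $\XX\subset\PP^N\times\Ab^1$, flat over $\Ab^1$, whose general fiber $X_t$ is integral of dimension $d<N$. Strata are connected. The empty set counts as a face of every polytope, with dimension $-1$ and normalized volume $1$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Limits of Conormal Varieties}
The conormal variety $\NN_Y\subset\PP^N\times(\PP^N)^\vee$ of an irreducible $Y\subsetneq\PP^N$ is the closure of the set of pairs $(x,H)$ with $H$ tangent to $Y$ at a smooth point $x$. For a flat family, $\NN_{\XX/\Ab^1}$ is the closure of the union of the $\NN_{X_t}\times\{t\}$ over general $t$.

For $x\in X_0$, the Milnor fiber $F_x$ is the intersection of a nearby fiber $X_t$ with a small closed ball around $x$. Let $\psi(x)$ be its Euler characteristic, weighted by the local Euler obstruction $\Eu_{X_t}$. If $X_t$ is smooth, then $\psi(x)=\chi(F_x)$. By \cite{Kle,Sab}, see also \cite[Theorem~3.16]{BB}, there are integers $m_Y\ge0$ with
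\begin{equation}\label{eq:sabbah}
[(\NN_{\XX/\Ab^1})_0]=\sum_{Y\subseteq X_0}m_Y[\NN_Y],\qquad
\psi=\sum_{Y\subseteq X_0}(-1)^{d-\dim Y}m_Y\Eu_Y .
\end{equation}
We say that $Y$ \emph{contributes} if $m_Y>0$.

Suppose that $X_t=t^\omega\cdot X$ is a Gr\"obner degeneration. Then $\NN_{\XX/\Ab^1}$ is the Gr\"obner degeneration of $\NN_X$ with weight $(\omega,-\omega)$ \cite[Proposition~3.3]{BB}. Every contributing $Y$ is the closure of a stratum of the minimal Whitney stratification of $\XX$ compatible with $X_0$ \cite[Theorem~3.11]{BB}.

\subsection*{Constructible Functions and Perverse Sheaves}
A constructible function on a variety of dimension $d$ has a unique expansion
\[
\varphi=\sum_Y(-1)^{d-\dim Y}c_Y(\varphi)\Eu_Y .
\]
Thus $m_Y=c_Y(\psi)$. The expansion is local in the analytic topology. It is compatible with exterior products, because $\Eu_{Y\times Y'}=\Eu_Y\boxtimes\Eu_{Y'}$.

We use the following standard facts \cite[Chapters 4 and 5]{Dim}. If a perverse sheaf has stalk Euler characteristic $(-1)^d\varphi$, then the $c_Y(\varphi)$ are the multiplicities of its characteristic cycle. They are nonnegative, positive on the components of the support, and additive over composition factors. A perverse sheaf on a manifold whose characteristic cycle is supported on the zero section is a shifted local system. Suitably shifted, nearby cycles, vanishing cycles and restriction to a normal slice preserve perversity.

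\subsection*{Lattice Polytopes and Flows}
Let $Q$ be a lattice polytope whose lattice points generate the semigroup of lattice points in the cone over $Q$. We write $U_Q$ for the affine toric variety of this semigroup. Its orbits correspond to the faces $F$ of $Q$. The intersection complex $\IC_{U_Q}$ has stalk Euler characteristic $(-1)^{\dim U_Q}g_F$ on the orbit of $F$, where $g_F$ is the value at $1$ of the toric $g$-polynomial of the dual of the interval $[F,Q]$ \cite{DL,Fie}. The value at $1$ of Stanley's local $h^*$-polynomial is the nonnegative integer
\begin{equation}\label{eq:lstar}
\ell^*_Q(1)=\sum_{F}(-1)^{\dim Q-\dim F}\vol(F)\,g_F ,
\end{equation}
see \cite[Section~2]{BKN}. The polytope $Q$ is \emph{Gorenstein of codegree $s$} if $sQ$ contains an interior lattice point at lattice distance one from every facet.

\begin{theorem}[{\cite[Theorem~6.3]{BKN}}]\label{thm:BKN}
Let $Q$ be Gorenstein of codegree $s$ with $\ell^*_Q(1)=0$. Then $2s\ge\dim Q+2$, or $Q$ is the join of two nonempty faces.
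\end{theorem}

A \emph{network} is an acyclic directed multigraph with one source and one sink. A \emph{route} is a directed path from the source to the sink. The \emph{flow polytope} is the convex hull of the indicator vectors of the routes, and these generate all nonnegative integer flows. Its faces correspond to the subgraphs in which every inner vertex that is met has both an incoming and an outgoing edge. If such a subgraph has $e$ edges and meets $v$ inner vertices, then the face has dimension $e-v-1$.

\begin{theorem}[Postnikov--Stanley, see {\cite[Theorem~6.2]{MM}}]\label{thm:PS}
The normalized volume of the flow polytope is the number of ways to label the edges by nonnegative integers so that edges leaving the source get $0$ and, at each inner vertex $v$, the outgoing sum exceeds the incoming sum by $\operatorname{indeg}(v)-1$.
\end{theorem}

\section{Dualizing Arbitrary and Toric Families}\label{sec:general}

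\subsection*{Higher associated varieties of any codimension}
Fix $1\le c\le N$, and let $\GG$ be the Grassmannian of linear spaces of codimension $c$ in $\PP^N$. For an irreducible $Y\subsetneq\PP^N$ put
\[
\II_Y=\{(x,H,L)\in\NN_Y\times\GG\mid x\in L\subseteq H\}.
\]
Its image under the projection $\rho$ to $\GG$ is the higher associated variety $\ZZ_j(Y)$, where $j=\dim Y-c+1$. We keep this notation when $j<0$. For a flat family, $\ZZ_i(\XX/\Ab^1)$ is the closure of the union of the $\ZZ_i(X_t)\times\{t\}$ over general $t$.

\begin{theorem}\label{thm:all}
For every flat family and every $i\in\{0,\dots,d\}$,
\[
[(\ZZ_i(\XX/\Ab^1))_0]=\sum_Y m_Y\,[\ZZ_{i-d+\dim Y}(Y)] .
\]
The sum runs over the contributing $Y$ for which $\ZZ_{i-d+\dim Y}(Y)$ has the same dimension as the general $\ZZ_i(X_t)$. For all other contributing $Y$ the dimension is smaller.
\end{theorem}

\begin{proof}
Take $c=d-i+1$. We first recall why $\II_Y$ is the projectivized conormal variety of $\rho(\II_Y)$ in $\GG$; compare \cite[Chapter~4]{GKZ}. It is a Grassmann bundle over $\NN_Y$, so it is irreducible of dimension $N-1+(N-c)(c-1)=\dim\GG-1$. It embeds in $\PP(T^*\GG)$ by sending $(x,H,L)$ to $x\otimes H\in L\otimes L^\perp=T^*_L\GG$. Along a curve in $\II_Y$, the velocity of $L$ is a homomorphism sending $x$ to $\dot x$ modulo $L$. The covector $x\otimes H$ takes the value $H(\dot x)$ on it, and this is zero because $\NN_Y$ is a conormal variety. Generic smoothness and the dimension count now give the claim.

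Hence, if $\rho(\II_Y)$ has codimension $e_Y+1$, the general fiber of $\rho$ on $\II_Y$ is a projective space of dimension $e_Y$. The class $\zeta=c_1(\mathcal O(1,1))$, pulled back from $\PP^N\times(\PP^N)^\vee$, restricts to its hyperplane class. Therefore $\rho_*(\zeta^e\cap[\II_Y])$ equals $[\rho(\II_Y)]$ for $e=e_Y$, and it vanishes for $e<e_Y$.

Let $\II$ be the same Grassmann bundle over $\NN_{\XX/\Ab^1}$, let $\ZZ=\ZZ_i(\XX/\Ab^1)$ be its image, and let $e=e_{X_t}$ for general $t$. Then $\rho_*(\zeta^e\cap[\II])=[\ZZ]$. Intersection with $t=0$ commutes with Chern classes and proper pushforward \cite[Section~10.1]{Ful}. By \eqref{eq:sabbah} we get
\[
[\ZZ_0]=\sum_Y m_Y\,\rho_*(\zeta^e\cap[\II_Y])
\]
in the top Chow group of $\ZZ_0$, which is free on the irreducible components. For contributing $Y$ we have $\rho(\II_Y)\subseteq\ZZ_0$, so $e_Y\ge e$. The theorem follows.
\end{proof}

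\subsection*{Orbits instead of strata}
We write $\mult_O(Y)$ for the multiplicity of a variety $Y$ along an orbit $O\subseteq Y$. For toric varieties it is an explicit subdiagram volume \cite[Chapter~5, Theorem~3.16]{GKZ}.

\begin{lemma}\label{lem:inv}
Let $\varphi$ be a function on a $d$-dimensional union of toric varieties that is constant on orbits. Then $c_Y(\varphi)=0$ unless $Y$ is an orbit closure, and
\[
c_{\overline O}(\varphi)=\sum_{O':\ O\subseteq\overline{O'}}(-1)^{d-\dim O'}\mult_O(\overline{O'})\,\varphi(O').
\]
In particular, the coefficient of the origin of $U_Q$ is
\begin{equation}\label{eq:cone}
c_0(\varphi)=\sum_F(-1)^{\dim Q-\dim F}\vol(F)\,\varphi(F).
\end{equation}
\end{lemma}

\begin{proof}
The Euler obstructions of the orbit closures $Y$ form a basis of the invariant functions. The recursion for $\Eu_Y$ in \cite[Section~4]{MT} says that
\[
\sum_{O'}(-1)^{\dim O'-\dim O}\mult_O(\overline{O'})\Eu_Y(O')
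\]
is $1$ if $Y=\overline O$ and $0$ otherwise. This is the asserted formula for $\varphi=\Eu_Y$. For \eqref{eq:cone}, note that the multiplicity of a cone at its vertex is its degree.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $C$ be a relatively open cone in the Gr\"obner fan of $X$, with special fiber $X_0$. Let $T_C$ be the torus whose cocharacters span the same space as $C$. Assume that $T_C$ has finitely many orbits on $X_0$, as it does when the initial ideal is toric or monomial. Then, for all integral $\omega\in C$ outside finitely many hyperplanes of the span of $C$, only orbit closures contribute, $\psi$ is constant on orbits, and
\[
m_{\overline O}=\sum_{O':\ O\subseteq\overline{O'}}(-1)^{d-\dim O'}\mult_O(\overline{O'})\,\psi(O').
\]
\end{theorem}

\begin{proof}
The Gr\"obner fan of $\NN_X$ is finite. So, outside finitely many hyperplanes, its initial ideal for $(\omega,-\omega)$ is a locally constant function of $\omega\in C$. It is then homogeneous for all weights $(\omega',-\omega')$ with $\omega'$ in the span of $C$. The connected group $T_C$ therefore preserves each component $\NN_Y$ of the limit, and hence each contributing $Y$. By \eqref{eq:sabbah} it preserves $\psi$, and Lemma~\ref{lem:inv} applies.
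\end{proof}

Genericity is needed here. For the quadrics $y_0y_1-y_2y_3+t^2(y_4^2+y_5^2)$, the limit of the discriminant is $z_4^2+z_5^2$. Its factors are dual to two points that are not orbit closures.

The next statement forces strata to occur, and it involves only the special fiber.

\begin{proposition}\label{prop:lower}
Consider a flat family with smooth general fiber and reduced $X_0$. Then $m_Y$ is at least the multiplicity of the conormal variety of $Y$ in the characteristic cycle of $\IC_{X_0}$. In particular, if $(X_0,Y)$ is isomorphic to $(U_Q\times\CC^e,\{0\}\times\CC^e)$ near a general point of $Y$, then $m_Y\ge\ell^*_Q(1)$.
\end{proposition}

\begin{proof}
The nearby cycle complex $\mathcal P$ of $\mathbb Q[d]$ is perverse, with stalk Euler characteristic $(-1)^d\psi$. It is the constant sheaf $\mathbb Q[d]$ on the smooth locus of $X_0$, where the family is smooth. So the intersection complex of each component of $X_0$ is a composition factor of $\mathcal P$. This gives the first claim. The second follows by comparing \eqref{eq:cone} with \eqref{eq:lstar}.
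\end{proof}

\section{Dualizing the Gelfand--Tsetlin Family}\label{sec:GT}

Let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\CC^n$, where $2\le k\le n-2$. Draw a grid of cells with $k$ rows and $n-k$ columns. A $k$-subset $I\subset[n]$ is the \emph{path} from the southwest corner to the northeast corner whose $j$-th step goes north if $j\in I$ and east otherwise. Its height after $j$ steps is $h_I(j)=|I\cap[j]|$. Write $I\le J$ if $h_I\le h_J$. The paths form a distributive lattice with lowest element $\hat0$ and highest element $\hat1$.

A \emph{Gelfand--Tsetlin weight} is an integral weight $\omega$ for which the initial ideal of $\Gr(k,n)$ is the toric ideal generated by the binomials $q_Iq_J-q_{I\wedge J}\,q_{I\vee J}$. Such weights exist \cite{GL}. We fix one, and let $\XX$ be the resulting family, with coordinates $q_I=t^{\omega(I)}p_I$. The special fiber $X_0$ is the toric variety of the flow polytope of the grid.

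The interior lattice points of the grid are called \emph{nodes}. Let $c^+$ and $c^-$ be the northwest and southeast corners, and let $v^\pm$ be the node diagonally adjacent to $c^\pm$. For $x\in X_0$ put $\supp(x)=\{I\mid q_I(x)\ne0\}$. We say that $x$ \emph{misses} a lattice point if no path in $\supp(x)$ passes through it.

\begin{definition}
The \emph{type} $\tau(x)$ is the set of nodes missed by $x$, together with each corner $c^\pm$ for which both $c^\pm$ and $v^\pm$ are missed. For a type $\tau$ put
\[
\Sigma_\tau=\{x\in X_0\mid\tau(x)=\tau\},\qquad X_\tau=\{x\in X_0\mid\tau(x)\supseteq\tau\}.
\]
The \emph{components} of $\tau$ are the connected components of its set of nodes, with respect to the grid edges. A component is \emph{anchored} if it contains $v^+$ and $c^+\in\tau$, or if it contains $v^-$ and $c^-\in\tau$. Otherwise it is \emph{free}.
\end{definition}

The set $X_\tau$ is the toric subvariety belonging to the face spanned by the paths that avoid $\tau$. It is irreducible, and $\Sigma_\tau$ is open and dense in it. We draw sets of nodes as diagrams. As will be clear in Section~\ref{sec:local}, every component is a connected skew diagram. An anchored component is a Young diagram with corner $v^+$, or one rotated by $180^\circ$ with corner $v^-$. We name it by the corresponding partition. A \emph{ribbon} is a connected skew diagram without a $2\times2$ square.

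For a component $S$, let $\Gamma_S$ be the network formed by the grid edges incident to $S$, directed north and east. Edges entering $S$ start at the source, and edges leaving $S$ end at the sink. Let $Q_S$ be its flow polytope. For $A\subseteq S$ put
\[
w_S(A)=\sum_F(-1)^{\dim Q_S-\dim F}\vol(F),
\]
where $F$ runs over the faces whose subgraph avoids exactly the nodes in $A$. Define
\begin{equation}\label{eq:mdef}
\mm(S)=w_S(\emptyset),\qquad \mm^\circ(S)=-\sum_{A}w_S(A).
\end{equation}
In the second formula $S$ is a Young diagram, and $A$ runs over its nonempty Young subdiagrams. Lemma~\ref{lem:transfer} below evaluates $w_S(A)$ without computing any volumes.

\begin{theorem}\label{thm:GT}
The following holds for every Grassmannian and every Gelfand--Tsetlin weight.
\begin{enumerate}
\item[\rm(1)] The minimal Whitney stratification of $\XX$ compatible with $X_0$ consists of $\XX\setminus X_0$ and the sets $\Sigma_\tau$.
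\item[\rm(2)] The limiting conormal cycle is
\[
[(\NN_{\XX/\Ab^1})_0]=\sum_\tau m_\tau[\NN_{X_\tau}],\qquad
m_\tau=\prod_{S\ \mathrm{free}}\mm(S)\prod_{S\ \mathrm{anchored}}\mm^\circ(S),
\]
where $S$ runs over the components of $\tau$.
\item[\rm(3)] We have $m_\tau=0$ if and only if $\tau$ has one of the following components:
\begin{enumerate}
\item[\rm(a)] a free ribbon with an even number of nodes;
\item[\rm(b)] an anchored hook $(a+1,1^b)$ with $a$ or $b$ odd;
\item[\rm(c)] an anchored diagram $(a+2,2,1^b)$ with $a+b$ odd.
\end{enumerate}
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:all}, this determines the limits of all higher associated varieties of $\Gr(k,n)$. We record the case of the dual variety. By convention, the discriminant $\Delta_Y$ is $1$ when $Y^\vee$ is not a hypersurface.

\begin{corollary}
If the dual of $\Gr(k,n)$ is a hypersurface, then up to a scalar
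\[
\mathrm{in}_{-\omega}\Delta_{\Gr(k,n)}=\prod_\tau\Delta_{X_\tau}^{\,m_\tau}.
\]
In particular, this initial form is the same for all Gelfand--Tsetlin weights.
\end{corollary}

\begin{remark}
It is predicted in \cite[Section~4]{BB} that the extra components come from singular torus orbits and from their intersections with the tails of Pl\"ucker relations. Theorem~\ref{thm:GT} confirms this in a sharper form. Only two tail factors matter, namely $q_{\hat1}$ and $q_{\hat0}$, which vanish where $c^+$ and $c^-$ are missed.
\end{remark}

Lemma~\ref{lem:transfer} gives the following first values.
\[
\begin{array}{c|ccccccc}
S&(1)&(2)&(3)&(2,1)&(2,2)&(3,2)&(3,3)\\ \midrule
\mm(S)&2&0&2&2&6&2&8\\
\mm^\circ(S)&1&0&1&0&2&0&2
\end{array}
\]
The first column recovers the computation for $\Gr(2,4)$ in \cite[Example~4.12]{BB}.

\begin{example}
For $\Gr(2,5)$ the nodes are $v^+$ and $v^-$, and there are eight types. The three types containing both nodes do not contribute. The others give $X_0$, two spaces $L^\pm\cong\PP^3$ with multiplicity $2$, and two planes $D^\pm\subset L^\pm$ with multiplicity $1$. The dual of $\Gr(2,5)$ has codimension $3$, so \cite[Theorem~5.2]{BB} does not apply to it. By Theorem~\ref{thm:all} its limit is $[X_0^\vee]+[(D^+)^\vee]+[(D^-)^\vee]$, of degree $3+1+1=5$.\hfill$\diamond$
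\end{example}

\begin{example}
For $\Gr(3,7)$, the coordinate points $e_{123}$ and $e_{567}$ have multiplicity $\mm^\circ(3,3)=2$. The type $\{v^+,c^+,v^-,c^-\}$ has multiplicity $1$. The paths avoiding it are the sets $\{i,4,j\}$ with $i<4<j$, so $X_\tau=\PP^2\times\PP^2$. These three factors exhaust the degree $7$, which proves \eqref{eq:37}.\hfill$\diamond$
\end{example}

\section{Local Structure of the Gelfand--Tsetlin Family}\label{sec:local}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:GT}. We begin with the known shape of the weights; compare \cite{Mak}.

\begin{lemma}\label{lem:weights}
We have $\omega(I)=\sum_j\phi_j(h_I(j))$, where each $\phi_j$ is strictly concave on the set of possible heights after $j$ steps.
\end{lemma}

\begin{proof}
The initial ideal is $\omega$-homogeneous and contains no monomial. Hence $\omega(I)+\omega(J)=\omega(I\wedge J)+\omega(I\vee J)$. So, up to a constant, $\omega(I)$ is a sum of weights of the cells below $I$. Grouping the cells by diagonals gives the functions $\phi_j$.

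Consider the node of height $i$ after $j$ steps. Choose a $(k-2)$-set $R$ disjoint from $\{j-1,\dots,j+2\}$ with $|R\cap[j]|=i-1$. Abbreviate $j-1,\dots,j+2$ to $1,\dots,4$ and omit $R$ from the notation. The three-term Pl\"ucker relation becomes
\[
q_{14}q_{23}-q_{13}q_{24}+t^{a}q_{12}q_{34}=0,\qquad a=2\phi_j(i)-\phi_j(i-1)-\phi_j(i+1).
\]
If $a\le0$, the initial ideal contains the monomial $q_{12}q_{34}$. Thus $a>0$.
\end{proof}

\subsection*{Splitting along a path}
For $\mu\le\lambda$, let $R_{\mu\lambda}\subseteq\Gr(k,n)$ be the Richardson variety on which $p_I=0$ for all $I\notin[\mu,\lambda]$. The row space of a $k\times n$ matrix lies in it exactly when, for all $j$, the first $j$ columns have rank at most $h_\lambda(j)$ and the last $n-j$ columns have rank at most $k-h_\mu(j)$.

Let $\XX_{\mu\lambda}$ be the Gr\"obner degeneration of $R_{\mu\lambda}$. Its special fiber is the toric subvariety of $X_0$ on which $q_I=0$ for $I\notin[\mu,\lambda]$. Indeed, it is contained in that subvariety as a scheme, and both Hilbert functions count multichains in $[\mu,\lambda]$ by standard monomial theory \cite{BrL}.

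\begin{proposition}\label{prop:split}
Let $\mu\le\nu\le\lambda$. On the charts $q_\nu\ne0$ there is an isomorphism
\[
\XX_{\mu\lambda}\cong\XX_{\mu\nu}\times_{\Ab^1}\XX_{\nu\lambda}
\]
over $\Ab^1$. On the special fiber it is given by the two coordinate projections.
\end{proposition}

\begin{proof}
Represent a point with $p_\nu\neq0$ by the matrix $M=(x_{ab})$ whose rows are indexed by $a\in\nu$ and whose columns in $\nu$ form the identity. Let $M^+$ arise by setting the entries with $b>a$ to zero, and $M^-$ by setting those with $b<a$ to zero. The rank of the first $j$ columns of $M$ is $h_\nu(j)+\operatorname{rank}(x_{ab})_{b\le j<a}$, so it depends only on $M^+$. Likewise, the rank of the last $n-j$ columns depends only on $M^-$. Hence $M\mapsto(M^-,M^+)$ identifies the chart of $R_{\mu\lambda}$ with the product of the charts of $R_{\mu\nu}$ and $R_{\nu\lambda}$.

Put $y_I=t^{\omega(I)-\omega(\nu)}p_I(M)$, and define $y_I^\pm$ in the same way from $M^\pm$. The chart of $\XX_{\mu\lambda}$ has coordinate ring $\CC[t,y]$. The fiber product is flat over $\Ab^1$, so its coordinate ring is $\CC[t,y^-,y^+]$. We show that these two rings coincide.

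Up to sign, $p_I(M)$ is the minor with rows $\nu\setminus I$ and columns $I\setminus\nu$. Expanding a minor of a sum of two matrices gives
\[
p_I(M)=\sum\pm\,p_J(M^-)\,p_K(M^+),
\]
where the sum is over $J\le\nu\le K$ with $h_J+h_K=h_I+h_\nu$. In each term $h_J\le\min(h_I,h_\nu)$. By Lemma~\ref{lem:weights}, the number $e_{JK}=\omega(I)+\omega(\nu)-\omega(J)-\omega(K)$ is nonnegative, and it is zero only for $(J,K)=(I\wedge\nu,I\vee\nu)$. Thus
\begin{equation}\label{eq:laplace}
y_I=\pm\,y^-_{I\wedge\nu}\,y^+_{I\vee\nu}+\sum_{e_{JK}>0}\pm\,t^{e_{JK}}y_J^-y_K^+ .
\end{equation}
This gives one inclusion.

If $I>\nu$, the first term of \eqref{eq:laplace} is $y_I^+$. In the other terms, both $|J\setminus\nu|$ and $|K\setminus\nu|$ are smaller than $|I\setminus\nu|$. The case $I<\nu$ is symmetric. Induction on $|I\setminus\nu|$ shows that all $y_I^\pm$ lie in $\CC[t,y]$. Setting $t=0$ in \eqref{eq:laplace} proves the last assertion.
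\end{proof}

Fix $x\in X_0$. The binomial equations show that $\supp(x)$ is a sublattice. Choose a maximal chain $\nu_0<\dots<\nu_r$ in it. The regions between consecutive paths of the chain are the \emph{inner blocks} of $x$. The regions between $\hat0$ and $\nu_0$ and between $\nu_r$ and $\hat1$ are the \emph{outer blocks}. The outer blocks may be empty.

Each inner block is a connected skew shape. Otherwise there would be paths $I,J$ strictly between $\nu_{i-1}$ and $\nu_i$ with $q_Iq_J=q_{\nu_{i-1}}q_{\nu_i}\neq0$ at $x$. No path $I\in\supp(x)$ enters the interior of a block, for then $(I\vee\nu_{i-1})\wedge\nu_i$ would refine the chain. So the nodes missed by $x$ are exactly those interior to blocks. The nodes in an outer block, if there are any, form an anchored component. The components in inner blocks are free.

For a block $B$ between paths $\mu\le\lambda$, write $\XX_B=\XX_{\mu\lambda}$. Repeated use of Proposition~\ref{prop:split} gives an isomorphism of germs
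\begin{equation}\label{eq:blocks}
(\XX,x)\cong\prod\nolimits_B(\XX_B,x_B)\qquad(\text{fiber product over }\Ab^1).
\end{equation}
The point $x_B$ has support $\{\mu,\lambda\}$ if $B$ is inner. It has support $\{\nu_0\}$ or $\{\nu_r\}$ if $B$ is outer.

\subsection*{Milnor fibers and multiplicities}

\begin{proposition}\label{prop:milnor}
We have $\psi(x)=1$ if no inner block of $x$ contains a node, and $\psi(x)=0$ otherwise.
\end{proposition}

\begin{proof}
The compact diagonal torus of $\mathrm{GL}_n$ acts on each $\XX_B$ over $\Ab^1$. Let $K_B$ be the identity component of the stabilizer of $x_B$. The torus $K=\prod_BK_B$ acts on the right side of \eqref{eq:blocks}. It acts unitarily in the affine coordinates and fixes $x$, so it acts on $F_x$. Hence $\chi(F_x)=\chi(F_x^K)$.

For an outer block, $K_B$ is the whole torus, and its only fixed point in the chart is the origin. For an inner block, $q_I/q_\lambda$ is $K_B$-invariant only if the indicator vector of $I$ lies on the line through those of $\mu$ and $\lambda$. This forces $I\in\{\mu,\lambda\}$. So the fixed points near $x_B$ lie on the coordinate line spanned by $e_\mu$ and $e_\lambda$.

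A point of this line with both coordinates nonzero lies in the general fiber if and only if $|\lambda\setminus\mu|=1$. Since $B$ is connected, this is equivalent to $h_\lambda-h_\mu\le1$, which says that $B$ contains no node. Thus $F_x^K$ is a ball if no inner block contains a node, and it is empty otherwise.
\end{proof}

Next we describe the special fiber of $\XX_B$. An interior edge of $B$ that meets no node inside $B$ is called a \emph{bridge}. Every other interior edge belongs to exactly one network $\Gamma_S$. Write $U_S=U_{Q_S}$.

\begin{lemma}\label{lem:chart}
Let $B$ be a nonempty block with $b$ bridges. On the chart where the coordinates in the support of $x_B$ are nonzero, the special fiber of $\XX_B$ is
\[
W_B\times\Ab^b\times\prod_{S\subset B}U_S .
\]
Here $W_B=\CC^*$ if $B$ is inner. If $B$ is outer, then $W_B=\Ab^1$, with coordinate $u=q_{\hat1}/q_{\nu_r}$ or $u=q_{\hat0}/q_{\nu_0}$. The point $x_B$ is the origin in every factor other than $\CC^*$.
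\end{lemma}

\begin{proof}
Send $q_I/q_\mu$ to the indicator function of the cells between $\mu$ and $I$. This identifies the character lattice with the integer functions $f$ on the cells of $B$. The \emph{jump} of $f$ across an interior edge is its value on the southeast side minus its value on the northwest side. The jumps form a flow that is conserved at the nodes. Since $B$ is a disc, every such integer flow arises, and it determines $f$ up to a constant.

Decomposing $f$ into level sets shows which characters are regular. For an inner block they are those with nonnegative jumps. For the upper outer block we need in addition $f\ge0$, which is a condition on the corner cell alone. The lower outer block is symmetric. Finally, the semigroup of nonnegative flows is the product of the corresponding semigroups for the bridges and for the networks $\Gamma_S$.
\end{proof}

For $y\in X_0$ near $x$, a node of $S$ is missed by $y$ exactly when it is avoided by the face of $Q_S$ that indexes the orbit of the $U_S$-coordinate of $y$. Combining Lemma~\ref{lem:chart} with \eqref{eq:blocks}, we obtain for $\tau=\tau(x)$ a local isomorphism
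\begin{equation}\label{eq:local}
X_0\cong\Sigma_\tau\times\prod_{S\ \mathrm{free}}U_S\times\prod_{S\ \mathrm{anchored}}(U_S\times\Ab^1).
\end{equation}
In particular, $\Sigma_\tau$ is smooth. It has one coordinate for each inner block, one for each bridge, and one for each nonempty outer block without nodes.

\begin{proposition}\label{prop:mult}
The multiplicity of $\NN_{X_\tau}$ in the limiting conormal cycle is $m_\tau$.
\end{proposition}

\begin{proof}
Let $y$ be near $x\in\Sigma_\tau$, so that $\supp(y)\supseteq\supp(x)$. By Proposition~\ref{prop:milnor}, $\psi(y)=1$ exactly when no node missed by $y$ lies between two paths of $\supp(y)$. This is a separate condition for each component $S$ of $\tau$.

If $S$ is free, the condition is that no node of $S$ is missed. Let $\psi_S$ be the indicator function of this condition on $U_S$. By \eqref{eq:cone}, $c_0(\psi_S)=w_S(\emptyset)=\mm(S)$.

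Now let $S$ be anchored, say at $c^+$. Where $u\ne0$, the path $\hat1$ is in the support, and the condition is the same as before. Where $u=0$, the condition is that the set $A$ of missed nodes of $S$ is a Young subdiagram, possibly empty. Indeed, the nodes above a path form a Young diagram. Conversely, a nonempty Young subdiagram is connected and contains $v^+$, so every path that avoids it and $c^+$ passes below it.

Let $\varphi_S$ be the indicator function on $U_S$ of the condition that $A$ is a nonempty Young subdiagram. The factor of $\psi$ on $U_S\times\Ab^1$ is then
\begin{equation}\label{eq:anch}
\psi_S\boxtimes\mathbf 1_{\Ab^1}+\varphi_S\boxtimes\mathbf 1_{\{0\}} .
\end{equation}
On $\Ab^1$ we have $c_0(\mathbf 1_{\Ab^1})=0$ and $c_0(\mathbf 1_{\{0\}})=-1$. So the coefficient of the origin in \eqref{eq:anch} is $-c_0(\varphi_S)=\mm^\circ(S)$. Coefficients multiply under exterior products, and the claim follows from \eqref{eq:local} and \eqref{eq:sabbah}.
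\end{proof}

\subsection*{The Whitney stratification}
A vector field on a family is \emph{relative} if it annihilates $t$. A bridge of $B$ determines a path $\kappa$ that crosses the bridge and otherwise follows the boundary of $B$.

\begin{lemma}\label{lem:bridge}
For each bridge of $B$ there is a relative vector field on $\XX_B$ near $x_B$ whose value at $x_B$ is a nonzero multiple of $\partial/\partial q_\kappa$.
\end{lemma}

\begin{proof}
Let the bridge be the $j$-th step of $\kappa$. Then $h_\lambda-h_\mu=1$ after $j-1$ steps and after $j$ steps, and the $j$-th steps of $\mu$ and $\lambda$ are parallel.

Reversing the order of the columns, and passing to orthogonal complements, both take Gelfand--Tsetlin families to Gelfand--Tsetlin families. Both reverse the order on paths, and the second exchanges north and east steps. So we may assume that $j\notin\mu\cup\lambda$, and that $B$ is inner or is the lower outer block. Put $i=h_\mu(j)$. In the outer case $\mu=\hat0$, so $i=0$.

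Write $I_<$ and $I_>$ for the elements of $I$ smaller and larger than $j$. By the rank conditions, each $V\in R_{\mu\lambda}$ contains an $i$-plane supported on the coordinates smaller than $j$. It also contains a $(k-i-1)$-plane supported on the coordinates larger than $j$. Let $\xi$ and $\eta$ be their Pl\"ucker vectors. The Pl\"ucker vector of $V$ is then
\[
\xi\wedge(v'+c\,e_j+v'')\wedge\eta,
\]
with $v'$ supported below $j$ and $v''$ above $j$.

For $s\in\CC$, and for all $A\subset[1,j-1]$ and $A'\subset[j+1,n]$ of sizes $i$ and $k-i-1$, make the substitution
\begin{equation}\label{eq:Ga}
p_{A\cup\{j\}\cup A'}\ \longmapsto\ p_{A\cup\{j\}\cup A'}+s\,\frac{p_{A\cup\mu_>}}{p_\mu}\,p_{\lambda_<\cup A'} .
\end{equation}
Leave the other coordinates fixed. In the outer case $A$ is empty and the fraction is read as $1$.

The added term is $\xi_A\eta_{A'}$ times a factor independent of $A$ and $A'$. So \eqref{eq:Ga} only changes $c$, and the result lies in $\Gr(k,n)$. The path $A\cup\{j\}\cup A'$ has the heights of $A\cup\mu_>$ before step $j$, and those of $\lambda_<\cup A'$ from step $j$ on. This has two consequences. First, the result lies in $R_{\mu\lambda}$. Second, by Lemma~\ref{lem:weights}, the number
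\[
\omega(A\cup\mu_>)-\omega(\mu)+\omega(\lambda_<\cup A')-\omega(A\cup\{j\}\cup A')
\]
does not depend on $A$ and $A'$.

Therefore \eqref{eq:Ga}, written with $q$ in place of $p$, preserves each fiber with $t\ne0$, since there it only rescales $s$ by a power of $t$. It is regular near $x_B$, so it preserves $\XX_B$. Its derivative in $s$ is a relative vector field. At $x_B$, its only nonzero component is the one with $A=\mu_<$ and $A'=\lambda_>$, which is the coordinate $q_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GT}, parts (1) and (2)]
Every other node lies on a path that avoids a given node $v$, and every node other than $v^\pm$ lies on a path that avoids $v^\pm$ and $c^\pm$. It follows that $\{v\}$ and $\{v^\pm,c^\pm\}$ are types. Call the corresponding varieties $L_v$ and $D^\pm$.

For a single node, $Q_S$ is a unit square, so $\mm(S)=2-4+4=2$ and $\mm^\circ(S)=1$. By Proposition~\ref{prop:mult}, all $L_v$ and $D^\pm$ contribute. The type of a point records exactly which of them contain it.

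We show that our partition is a Whitney stratification. The set $\XX\setminus X_0$ is smooth. The $\Sigma_\tau$ are smooth and connected, and the closure $X_\tau$ of each is a union of strata.

Fix $x\in\Sigma_\tau$. A relative vector field on one factor of \eqref{eq:blocks} gives a relative vector field on $\XX$. For each inner block, the diagonal torus of $\mathrm{GL}_n$ provides one that moves $q_\mu/q_\lambda$. For each bridge in an inner block, or in an outer block with nodes, Lemma~\ref{lem:bridge} provides one. For an outer block without nodes, $\XX_B$ is smooth over $\Ab^1$ at $x_B$ by Lemma~\ref{lem:chart}, so all tangent vectors of its special fiber extend to relative vector fields. Altogether we get $\dim\Sigma_\tau$ relative vector fields that are linearly independent at $x$.

Their flows commute with the map to $\Ab^1$, so they preserve $\psi$. By uniqueness of the expansion \eqref{eq:sabbah} and by continuity, they preserve each contributing variety. Hence they preserve each $L_v$ and $D^\pm$, and so each stratum.

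Extend the vector fields to the ambient space and compose their flows. This gives an ambient analytic isomorphism under which the stratified space $\XX$ becomes, near $x$, the product of $\Sigma_\tau$ with a transversal slice. Whitney's conditions always hold along a one-point stratum, and they are preserved by products with a manifold. So they hold along $\Sigma_\tau$.

By \cite[Theorem~3.11]{BB}, each $L_v$ and $D^\pm$ is a union of strata of the minimal Whitney stratification. That stratification therefore refines ours, and by minimality the two coincide. This proves (1). By the same theorem only the $X_\tau$ can contribute, and (2) follows from Proposition~\ref{prop:mult}.
\end{proof}

\section{Vanishing Multiplicities}\label{sec:vanish}

It remains to decide when $\mm(S)$ and $\mm^\circ(S)$ vanish. Let $\sigma$ be the number of $2\times2$ squares in $S$. The network $\Gamma_S$ has one source edge for each row and one for each column of $S$. So it has
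\begin{equation}\label{eq:s}
s=|S|+1-\sigma
\end{equation}
source edges, and $2|S|+s$ edges in total. We treat large $\sigma$ with perverse sheaves and small $\sigma$ by direct computation.

\subsection*{Thick diagrams}

\begin{lemma}\label{lem:thick}
Let $\Gamma$ be a network with $e$ edges, $v\geq1$ inner vertices and $s$ source edges, and with no edge from the source to the sink. Assume that the inner vertices induce a connected subgraph, and that each has indegree equal to outdegree and at least $2$. If $2s\le e-v$, then the flow polytope $Q$ satisfies $\ell^*_Q(1)>0$.
\end{lemma}

\begin{proof}
The flow with value $1$ on every edge lies in $sQ$, at lattice distance one from every facet. So $Q$ is Gorenstein of codegree $s$. Since $\dim Q=e-v-1$, we have $2s<\dim Q+2$. By Theorem~\ref{thm:BKN} it suffices to show that $Q$ is not a join.

In a join, each minimal affine dependence among vertices involves only one of the two faces. The routes through an inner vertex are the pairs $(\alpha,\beta)$ of an initial part and a final part, with at least two choices for each. Any two of these routes occur together in a minimal dependence
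\[
(\alpha,\beta)+(\alpha',\beta')=(\alpha,\beta')+(\alpha',\beta).
\]
So all routes through one inner vertex lie in the same face. Adjacent inner vertices share a route, and every route meets an inner vertex. Hence one of the two faces is empty.
\end{proof}

\begin{proposition}\label{prop:pos}
If $S$ is a free component with $\sigma\ge1$, then $\mm(S)>0$. If $S$ is an anchored component with $\sigma\ge2$, then $\mm^\circ(S)>0$.
\end{proposition}

\begin{proof}
In \eqref{eq:local}, keep the coordinates of the factor of $S$ equal to zero and choose all others generically. This gives a point whose type has $S$ as its only component. We work at such a point.

Let $S$ be free. By \eqref{eq:s}, the condition $\sigma\ge1$ means $2s\le(2|S|+s)-|S|$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:thick} give $\mm(S)\ge\ell^*_{Q_S}(1)>0$.

Let $S$ be anchored, say at $c^+$. Label its nodes by row and column, so that $v^+=(1,1)$. Let $Q'$ be the face of $Q_S$ that avoids $v^+$. It has codimension $3$.

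After $v^+$ is deleted, the node $(2,1)$ has a single outgoing edge and $(1,2)$ has a single incoming edge. Both edges are incident to $(2,2)$. Contracting them does not change the flow polytope. It produces a network $\Gamma'$ in which the merged vertex has indegree and outdegree $3$. This network has $2|S|+s-6$ edges, $|S|-3$ inner vertices and $s-1$ source edges. By \eqref{eq:s}, it satisfies the hypotheses of Lemma~\ref{lem:thick} when $\sigma\ge2$. Hence $\ell^*_{Q'}(1)>0$.

Restrict the nearby cycle complex of the family to the normal slice $U_S\times\Ab^1$, and take vanishing cycles with respect to $u$. After shifting, we get a perverse sheaf $\mathcal Q$ near the origin of $U_S$. By \eqref{eq:anch}, its stalk Euler characteristic is $\pm\varphi_S$. The function $\varphi_S$ is supported on $U_{Q'}$ and is generically $1$ there. So $\mathcal Q$ is supported on $U_{Q'}$, and the sign is $(-1)^{\dim U_{Q'}}$. By \eqref{eq:cone}, the multiplicity of the origin in its characteristic cycle is
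\[
\sum_{F\subseteq Q'}(-1)^{\dim Q'-\dim F}\vol(F)\,\varphi_S(F)=\mm^\circ(S).
\]

Let $U^\circ\subset U_{Q'}$ be the union of the orbits of codimension at most one. It is smooth. All degrees in $\Gamma'$ are at least $2$, so the facets of $Q'$ are obtained by deleting any one edge of $\Gamma'$. Such a deletion leaves every node other than $v^+$ on some route. Thus $\varphi_S=1$ on $U^\circ$, and $\mathcal Q$ is a shifted local system of rank one there.

The primitive facet normals are the edge coordinates of $\Gamma'$, and these generate the dual of the lattice of integer flows. So $U^\circ$ is simply connected \cite[Theorem~12.1.10]{CLS}. Since it is a cone, so is its intersection with a ball around the origin. The local system is therefore trivial, and $\IC_{U_{Q'}}$ is a composition factor of $\mathcal Q$. By \eqref{eq:cone} and \eqref{eq:lstar}, we conclude that $\mm^\circ(S)\ge\ell^*_{Q'}(1)>0$.
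\end{proof}

\subsection*{Thin diagrams}
For a polynomial $f(x)$, possibly involving other variables, put
\[
Df=yz\,\frac{f(y)-f(z)}{y-z}-f(y)-f(z)+2f(0).
\]

\begin{lemma}\label{lem:transfer}
The number $w_S(A)$ is computed as follows. Attach a variable to each edge of $\Gamma_S$, and start with the product of $x_e-1$ over the source edges $e$. Visit the nodes in an order compatible with the edges. At each node, set both incoming variables equal to $x$, call the result $f(x)$, and let $y,z$ be the outgoing variables. Replace $f$ by $-f(0)$ if the node is in $A$, and by $Df$ otherwise. At the end, set all sink variables equal to $1$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:PS} to the subgraph of a face $F$. Add $1$ to the label of each edge that is used, and give unused edges the label $0$. Then $\vol(F)$ counts the following labelings. Used source edges have label $1$. At a node that is met, with incoming sum $p\ge1$, the outgoing labels are $(a,b)$ with $a,b\ge1$ and $a+b=p+1$ if both edges are used. They are $(p,0)$ or $(0,p)$ if only one is used.

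The codimension of $F$ is the number of unused edges minus the number of avoided nodes. Record labels as exponents. A source edge then contributes $x_e-1$. A node that is met sends $1$ to $0$ and sends $x^p$ to
\[
\sum_{a+b=p+1,\ a,b\geq1}y^az^b-y^p-z^p\qquad(p\ge1).
\]
This is the operator $D$. An avoided node needs $p=0$ and has two unused outgoing edges, so it contributes the sign $(-1)^{2-1}$.
\end{proof}

Consider a node with one source edge and one sink edge, and let $g(x)$ be the polynomial in its other incoming variable. Taking $f=(x-1)g$ and $z=1$, the rule becomes
\begin{equation}\label{eq:ribbon}
g\mapsto g-2g(0)\quad\text{if the node is not in }A,\qquad g\mapsto g(0)\quad\text{if it is in }A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GT}, part (3)]
By Proposition~\ref{prop:pos}, three cases remain.

\smallskip\noindent
\emph{Free, $\sigma=0$.} Here $S$ is a ribbon. We start from $g=x-1$ and apply the first rule in \eqref{eq:ribbon} at each node. Each step changes the sign of the constant term. Evaluating at $1$ gives
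\[
\mm(S)=1-(-1)^{|S|}.
\]

\smallskip\noindent
\emph{Anchored, $\sigma=0$.} Here $S=(a+1,1^b)$ is a ribbon that runs up the column and then along the row. A nonempty Young subdiagram $A$ omits the first $b'\le b$ nodes and the last $a'\le a$ nodes. The first $b'$ nodes turn $x-1$ into $x-(-1)^{b'}$. The nodes of $A$ turn this into the constant $-(-1)^{b'}$. Each of the last $a'$ nodes changes its sign. Hence
\[
\mm^\circ(S)=\sum_{a'=0}^a\sum_{b'=0}^b(-1)^{a'+b'} .
\]
This is $1$ if $a$ and $b$ are both even, and $0$ otherwise.

\smallskip\noindent
\emph{Anchored, $\sigma=1$.} Here $S=(a+2,2,1^b)$. Put $\beta=(-1)^b$. The nodes $(1,1)$ and $(2,2)$ each have one source edge and one sink edge, and $(1,1)$ lies in every $A$.

Suppose first that $(2,1)\in A$. Then $(2,2)$ receives a constant, and so does $(1,2)$. Since $D1=0$, only diagrams with $(1,2)\in A$ matter. They come in pairs that differ by the node $(2,2)$, and each pair cancels by \eqref{eq:ribbon}.

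Suppose now that $(2,1)\notin A$, so that $A$ lies in the first row. The node $(2,1)$ receives $f=(x-1)(x-\beta)$. Let $y$ be the variable on its edge to $(1,1)$. That node sets $y=0$, which leaves
\[
f(0)-f(z)=(1+\beta)z-z^2 .
\]
This has no constant term. So it passes unchanged through $(2,2)$, and it gives $0$ if $(1,2)\in A$. The only remaining diagram is $A=\{(1,1)\}$.

At $z=1$ we have $Dx=-1$ and $Dx^2=y-1$. Hence the node $(1,2)$ produces $-y-\beta$. Each of the last $a$ nodes changes the sign of the constant term. Evaluating at $1$ and using \eqref{eq:mdef} gives
\[
\mm^\circ(S)=1+(-1)^{a+b}.
\]
The three formulas vanish exactly in cases (a), (b) and (c) of the theorem.
\end{proof}

\end{document}
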